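\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf\Large A short proof of a theorem of Gao and Ma on vertex-disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Verstra\"ete conjectured that average degree $k^2+3k+2$ forces $k$ vertex-disjoint cycles of consecutive even lengths.
Gao and Ma proved this for $k\geq 19$ and graphs with at least $2^{32k^3}$ vertices.
We give a short, self-contained proof of their theorem.
The same proof shows that for every $k\geq 17$, an $n$-vertex graph without such cycles has at most $\frac12(k^2+3k-2)n+(k\log_2 n)^{44}$ edges.
This bound is asymptotically tight and answers a question of Gao and Ma for these values of $k$.
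\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, {\it disjoint} stands for {\it vertex-disjoint}, and logarithms are to base two.

Corr\'adi and Hajnal \cite{CH} showed that minimum degree $2k$ guarantees $k$ disjoint cycles in any graph on at least $3k$ vertices.
In large graphs the cycles can even be taken of equal length, as was conjectured by Thomassen \cite{T83} and proved by Egawa \cite{E96} ($k\geq 3$) and Verstra\"ete \cite{V03} ($k\geq 2$).
The corresponding problem for consecutive even lengths was raised by H\"aggkvist and Scott \cite{HS}, who asked if a degree condition quadratic in $k$ is enough.
Verstra\"ete \cite{V02} showed that average degree $k^2+19k+10$ is enough in large graphs, and proposed a sharper bound.

\begin{conj}[Verstra\"ete \cite{V02}]\label{conj}
If a graph has average degree at least $(k+1)(k+2)$, then it has $k$ disjoint cycles of consecutive even lengths.
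\end{conj}

The main theorem of Gao and Ma \cite{GM} confirms this when $k$ is not too small and the graph is large.

\begin{thm}[Gao and Ma \cite{GM}]\label{THM:GM}
For $k\geq 19$, every graph with at least $2^{32k^3}$ vertices and average degree at least $(k+1)(k+2)$ has $k$ disjoint cycles of consecutive even lengths.
\end{thm}

Throughout, we write
$$s=2+3+\dots+(k+1)=\tfrac12(k^2+3k).$$
Any $k$ disjoint cycles of consecutive even lengths cover at least $2s$ vertices, so they do not fit into $K_{s-1,n-s+1}$, a graph with $(s-1)n-(s-1)^2$ edges.
Gao and Ma also showed that average degree $2s-2+\epsilon$ suffices in large graphs once $k$ is large in terms of $\epsilon$, and asked whether this is true for each fixed $k\geq 2$.
We derive Theorem~\ref{THM:GM}, and a positive answer for $k\geq 17$, from the following bound.

\begin{thm}\label{THM:main}
Let $k\geq 17$. If an $n$-vertex graph $G$ has no $k$ disjoint cycles of consecutive even lengths, then
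$$e(G)\leq (s-1)n+(k\log n)^{44}.$$
\end{thm}

Like the proofs in \cite{V02,GM}, ours starts by removing a small set of vertices so that the rest of the graph is sparse.
Gao and Ma then distinguish cases according to the density of the rest, and study the removed vertices of very large degree.
We replace that analysis by one greedy lemma and one count of edges.
The proof uses no outside results. In particular, it avoids the K\H{o}v\'ari--S\'os--Tur\'an theorem, the Erd\H{o}s--Gallai theorem and the lemmas on cycles with a chord from \cite{BS,V00}, all of which are used in \cite{GM}.

Our notation is standard.
We write $G[S]$ for the subgraph induced on $S$, $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$, and $[k]$ for $\{1,\dots,k\}$.
An edge {\it meets} a set if it has an endpoint in that set.
Both endpoints of a one-vertex path are that vertex.

\medskip

Section 2 contains three lemmas.
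Theorem~\ref{THM:main} is proved in Section 3, and Theorem~\ref{THM:GM} is deduced from it in Section 4.
Section 5 comments on smaller $k$ and ends with a question.

\section{Preliminaries}
Let $F$ be a bipartite graph with bipartition $(A,B)$, where $A$ is linearly ordered.
Call a path $a_0b_1a_1\dots b_ma_m$ in $F$ {\it increasing} if $a_0<a_1<\dots<a_m$ are its vertices in $A$; we allow $m=0$.
The first lemma is proved by the familiar device of labelling each vertex by a longest path ending there.

\begin{lem}\label{LEM:path}
If $F$ has no increasing path of length $2k$, then $e(F)\leq (k-1)|A|+k|B|$.
\end{lem}

\begin{proof}
For each $a\in A$ fix a longest increasing path $P_a$ ending at $a$, and let $2f(a)$ be its length, so that $0\leq f(a)\leq k-1$.
Discard all edges $ab$ with $a\in A$ and $b\in V(P_a)$. There are at most $(k-1)|A|$ of them.
If $ab$ and $a'b$ both survive and $a<a'$, then $P_a$ followed by $b$ and $a'$ is an increasing path, so $f(a)<f(a')$.
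Hence each $b\in B$ lies on at most $k$ surviving edges.
\end{proof}

For an integer $h\geq 1$, an {\it $h$-run} is a collection of $k$ cycles, not necessarily disjoint, of lengths $2h+2,2h+4,\dots,2h+2k$.
The next lemma is a version of \cite[Lemma 7]{GM}, and the growth estimate in its proof is taken from there.
The difference is that we close up an increasing path instead of a cycle with a chord.
The idea of ordering a level of a breadth-first search tree and using a monotone path is due to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}.

\begin{lem}\label{LEM:run}
Every $n$-vertex graph with more than $4kn$ edges contains an $h$-run with $h\leq k\log n$.
\end{lem}

\begin{proof}
A maximum cut gives a bipartite subgraph $H$ with $e(H)>2k|V(H)|$. Choose such an $H$ with as few vertices as possible.
Then every nonempty $U\subseteq V(H)$ meets more than $2k|U|$ edges of $H$, since otherwise we could delete $U$.
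Take a breadth-first search tree $T$ in $H$ with levels $L_0,L_1,\dots$, and put $U_i=L_0\cup\dots\cup L_i$ and $t=k\log n$.

Suppose that, in $H$, we have $e(L_i,L_{i+1})\leq (k-1)|L_i|+k|L_{i+1}|$ for all $i\leq t$.
As $H$ is bipartite, its edges join consecutive levels, so for $i\leq t$,
$$2k|U_i|<\sum_{j=0}^{i}e(L_j,L_{j+1})\leq (k-1)|U_i|+k|U_{i+1}|.$$
Thus $|U_{i+1}|>(1+1/k)|U_i|$, and so $|U_{\lfloor t\rfloor+1}|>(1+1/k)^t\geq 2^{t/k}=n$, which is impossible.

Hence $e(L_i,L_{i+1})>(k-1)|L_i|+k|L_{i+1}|$ for some $i\leq t$.
Order $L_i$ by a depth-first traversal of $T$, so that the descendants in $L_i$ of any vertex form an interval.
(A vertex counts as its own descendant.)
Lemma~\ref{LEM:path} gives a path $a_0b_1a_1\dots b_ka_k$ with $a_0<\dots<a_k$ in $L_i$ and $b_1,\dots,b_k$ in $L_{i+1}$.
Let $z\in L_{i-h}$ be the deepest common ancestor of $a_0,\dots,a_k$, so $1\leq h\leq t$.
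By the interval property there is $j\in[k]$ such that $a_0,\dots,a_{j-1}$ descend from one child of $z$ and $a_j,\dots,a_k$ descend from other children.
Whenever $0\leq \alpha<j\leq \beta\leq k$, the path of $T$ from $a_\alpha$ to $a_\beta$ has length $2h$ and its interior lies in $U_{i-1}$.
With $a_\alpha b_{\alpha+1}\dots b_\beta a_\beta$ it forms a cycle of length $2h+2(\beta-\alpha)$.
Since $\beta-\alpha$ takes every value in $[k]$, we obtain an $h$-run.
\end{proof}

The last lemma builds disjoint cycles through a small set $S$.
A cycle of length $2c$ that alternates between $S$ and its complement needs $c$ vertices of $S$, but it needs fewer if it can follow short paths outside $S$.
This saving was already exploited by Gao and Ma \cite[Claim 2 and Section 4]{GM} for vertices of $S$ adjacent to most of the graph.
Here a greedy selection of paths makes any such degree assumption unnecessary.
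For $p\in[3]$, let
$$s_p=s-(p-1)\sum_{c=2}^{k+1}\left\lfloor\frac{c}{p+1}\right\rfloor.$$

\begin{lem}\label{LEM:link}
Suppose that $G$ has no $k$ disjoint cycles of lengths $4,6,\dots,2k+2$.
Then every $S\subseteq V(G)$ is contained in a set $S^+$ with $|S^+|\leq 6s|S|^2$ and the following property.
For each $p\in[3]$, every $p$-vertex path in $G-S^+$ has an endpoint with fewer than $s_p$ neighbors in $S$.
\end{lem}

\begin{proof}
A {\it $p$-link} is a path between two distinct vertices of $S$ with exactly $p$ inner vertices, none of them in $S$.
For each pair $\{x,y\}\subseteq S$ and each $p\in[3]$ separately, select internally disjoint $p$-links between $x$ and $y$ one at a time, until $2s$ have been selected or no more can be added.
Let $S^+$ consist of $S$ and the vertices of all selected links. Then
$$|S^+|\leq |S|+2s(1+2+3)\binom{|S|}{2}\leq 6s|S|^2.$$
If some $p$-link between $x$ and $y$ has its interior outside $S^+$, then the selection for $\{x,y\}$ and $p$ did not get stuck, so it produced $2s$ links.

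Suppose that $P$ is a $p$-vertex path in $G-S^+$ whose endpoints $u$ and $v$ each have at least $s_p$ neighbors in $S$.
For $2\leq c\leq k+1$ put $j_c=\lfloor c/(p+1)\rfloor$, and choose sets
$$X_c\subseteq N(u)\cap S,\quad Y_c\subseteq N(v)\cap S \quad\text{with}\quad |X_c|=c-pj_c,\quad |Y_c|=j_c.$$
These $2k$ sets have total size $s_p$, so we can choose them pairwise disjoint.
Note that $|X_c|\geq |Y_c|$ and $|X_c\cup Y_c|\geq 2$.
Arrange $X_c\cup Y_c$ around a circle with no two vertices of $Y_c$ consecutive.
This cuts the circle into arcs of two kinds.
\begin{itemize}
\item There are $2j_c$ arcs with ends $x\in X_c$ and $y\in Y_c$. Since $xPy$ is a $p$-link with interior outside $S^+$, there are $2s$ internally disjoint $p$-links between $x$ and $y$.
\item There are $c-(p+1)j_c$ arcs with ends $x,x'\in X_c$. Since $xux'$ is a $1$-link with interior outside $S^+$, there are $2s$ internally disjoint $1$-links between $x$ and $x'$.
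\end{itemize}
Go through the arcs of all $k$ circles, replacing each by one of its $2s$ links whose inner vertices have not been used yet.
This is always possible, because the circle on $X_c\cup Y_c$ is being turned into a cycle of length
$$2j_c(p+1)+2\bigl(c-(p+1)j_c\bigr)=2c,$$
so fewer than $\sum_{c=2}^{k+1}2c=2s$ vertices have been used before any step.
We obtain disjoint cycles of lengths $4,6,\dots,2k+2$, a contradiction.
\end{proof}

We will use that, for $k\geq 17$,
\begin{equation}\label{equ:sp}
s_1=s,\qquad s_2\leq s-1,\qquad s_3\leq s-4k-1.
\end{equation}
The first two are immediate.
For the third, $s-s_3=72\geq 4k+1$ when $k=17$, and passing from $k$ to $k+1$ increases $s-s_3$ by $2\lfloor (k+2)/4\rfloor\geq 4$.

\section{Proof of Theorem~\ref{THM:main}}
Let $k\geq 17$, and let $G$ be an $n$-vertex graph with no $k$ disjoint cycles of consecutive even lengths.
We may assume that $n\geq 4$, so $t:=k\log n\geq 2k$.

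\medskip
{\noindent\bf Outline of the proof.}
We remove a small set $S_0$ so that what remains has at most $4k$ edges per vertex in every subgraph.
A vertex with few neighbors in $S_0$ can then afford its share of these edges.
The vertices with many neighbors in $S_0$ are handled by Lemma~\ref{LEM:link}: apart from a small exceptional set, no vertex is adjacent to two of them.

\medskip

Take a maximal family of runs, each an $h$-run for some $h\leq t$, such that different runs share no vertex.
Let $S_0$ be the set of vertices they cover.
No value of $h$ occurs $k$ times, for otherwise taking the $i$th shortest cycle from the $i$th of these $k$ runs would give $k$ disjoint cycles of consecutive even lengths.
So there are at most $kt$ runs, each on at most $k(2t+2k)\leq 3kt$ vertices, and $|S_0|\leq 3k^2t^2\leq t^4$.
By maximality and Lemma~\ref{LEM:run},
\begin{equation}\label{equ:sparse}
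e(G[U])\leq 4k|U|\quad\text{for every } U\subseteq V(G)\setminus S_0.
\end{equation}

Apply Lemma~\ref{LEM:link} twice to get $S_1=S_0^+$ and $S_2=S_1^+$.
As $6s\leq 4k^2\leq t^2$, we have $|S_1|\leq t^{10}$ and $|S_2|\leq t^{22}$.
Let $R$ be the set of vertices outside $S_2$ with at least $s-4k-1$ neighbors in $S_0$, and let $W=V(G)\setminus(S_0\cup R)$.

\begin{claim}\label{Claim:R}
At most $(s-1)|R|+|W|$ edges meet $R$.
\end{claim}

\begin{proof}
We use Lemma~\ref{LEM:link} and \eqref{equ:sp}.
Taking $S=S_0$ and $p=3$ shows that no vertex outside $S_1$ has two neighbors in $R$.
Hence the edges inside $R$ form a matching, and at most $|W|$ edges join $R$ to $W\setminus S_1$.

It remains to count the edges of this matching and the edges between $R$ and $S_1$.
Taking $S=S_1$ and $p=1,2$ shows that every vertex of $R$ has at most $s-1$ neighbors in $S_1$, and that every edge of the matching has an endpoint with at most $s-2$.
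Assigning each matching edge to such an endpoint, we get $e(R,S_1)+e(G[R])\leq (s-1)|R|$.
\end{proof}

\begin{claim}\label{Claim:W}
At most $(s-2)|W|+|S_2|^2$ edges do not meet $R$.
\end{claim}

\begin{proof}
Such an edge lies inside $W$, or joins $W\setminus S_2$ to $S_0$, or lies inside $S_2$.
There are at most $4k|W|$ edges of the first kind by \eqref{equ:sparse}, at most $(s-4k-2)|W|$ of the second by the definition of $R$, and at most $|S_2|^2$ of the third.
\end{proof}

Adding the two claims gives
$$e(G)\leq (s-1)(|R|+|W|)+|S_2|^2\leq (s-1)n+t^{44},$$
which proves Theorem~\ref{THM:main}. \qed

\section{Proof of Theorem~\ref{THM:GM}}
Since $2^{32k^3}\geq k^{200}$, it is enough to treat $k\geq 17$ and $n\geq k^{200}$.
In this range $k^{44}\leq n^{1/4}$.
Also $\log n\geq 800$, and $x^{44}\leq 2^{2x/3}$ for all $x\geq 800$, so $(\log n)^{44}\leq n^{2/3}$.
By Theorem~\ref{THM:main}, an $n$-vertex graph with no $k$ disjoint cycles of consecutive even lengths has average degree at most
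\begin{equation}\label{equ:degree}
k^2+3k-2+2n^{-1/12}.
\end{equation}
This is less than $(k+1)(k+2)$, and Theorem~\ref{THM:GM} follows. \qed

\medskip

As $2n^{-1/12}<1/k$, the bound \eqref{equ:degree} also gives the second theorem of Gao and Ma \cite[Theorem 3]{GM}: average degree $k^2+3k-2+\epsilon$ suffices when $k\geq\max\{17,1/\epsilon\}$ and $n\geq k^{200}$.
Fixing $k\geq 17$ and letting $n$ grow answers their question for that $k$.

\section{Concluding remarks}
The full strength of $k\geq 17$ is needed only for the last inequality in \eqref{equ:sp}.
For $k=16$ we have $s_3=s-4k$.
Defining $R$ with this threshold, the same count gives $e(G)\leq sn+(k\log n)^{44}$, so Conjecture~\ref{conj} also holds for $k=16$ in large graphs.
The argument does not settle the conjecture for $2\leq k\leq 15$, or for graphs of small order.

It would be interesting to know if there is a minimum degree version.
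Given $k\geq 2$, does every sufficiently large graph of minimum degree at least $s$ have $k$ disjoint cycles of consecutive even lengths?
This would be tight by $K_{s-1,n-s+1}$, and it would reduce the error term in Theorem~\ref{THM:main} to a constant depending only on $k$.

\begin{thebibliography}{99}

\bibitem{BS}
J. A. Bondy and M. Simonovits, Cycles of even length in graphs, {\it J. Combin. Theory Ser. B} {\bf 16} (1974), 97--105.

\bibitem{CH}
K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, {\it Acta Math. Acad. Sci. Hungar.} {\bf 14} (1963), 423--439.

\bibitem{E96}
Y. Egawa, Vertex-disjoint cycles of the same length, {\it J. Combin. Theory Ser. B} {\bf 66} (1996), 168--200.

\bibitem{EFRS}
P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, On cycle-complete graph Ramsey numbers, {\it J. Graph Theory} {\bf 2} (1978), 53--64.

\bibitem{GM}
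J. Gao and J. Ma, A conjecture of Verstra\"ete on vertex-disjoint cycles, arXiv:1906.03206 (2019).

\bibitem{HS}
R. H\"aggkvist and A. Scott, Arithmetic progressions of cycles, Technical Report No. 16, Matematiska Institutionen, Ume\aa\ Universitet (1998).

\bibitem{T83}
C. Thomassen, Girth in graphs, {\it J. Combin. Theory Ser. B} {\bf 35} (1983), 129--141.

\bibitem{V00}
J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, {\it Combin. Probab. Comput.} {\bf 9} (2000), 369--373.

\bibitem{V02}
J. Verstra\"ete, A note on vertex-disjoint cycles, {\it Combin. Probab. Comput.} {\bf 11} (2002), 97--102.

\bibitem{V03}
J. Verstra\"ete, Vertex-disjoint cycles of the same length, {\it J. Combin. Theory Ser. B} {\bf 88} (2003), 45--52.

\end{thebibliography}

\end{document}
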